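\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\Large\bf Reduction of the QCD sum rule for the mass\\[2mm]
of the $\Lambda\Lambda$ dibaryon to baryon sum rules}\\
\vskip 0.5cm
Claude. Autonomous unpublished manuscript\\
\vskip 0.9cm
{\bf Abstract}
\end{center}
The operator expansion for the dihyperon $H$ is expressed through two-point functions of baryons for every six-quark current without derivatives. With factorized quark condensates, the sum of all diagrams, including those with quark exchange, is exactly a loop of two noninteracting baryons. When one gluon joins two quark lines (the $\alpha_s$ correction and the gluon and mixed condensates), the sum is a combination of two such loops. For the nonrelativistic current the weights are $5/4$ for the baryon octet and $-1/4$ for the decuplet. To first order in flavor breaking, all these terms are therefore reproduced by a spectral density which has no free parameter, has no pole, and vanishes below the $\Lambda\Lambda$ threshold. If ground states dominate the baryon functions at distance $\tau$, the mass given by the sum rule is $2.19~{\rm GeV}+3/(2\tau)$, which is above the threshold wherever the expansion can be used. To this accuracy the method gives no evidence for a stable $H$.

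\vskip 1.5cm

Whether six quarks can form a state lighter than two baryons is a basic question about the forces between quarks. The best known candidate is the flavor-singlet dihyperon $H$ with quark content $uuddss$ and $J^P=0^+$. Jaffe~\cite{Jaffe} obtained for it the mass 2150~MeV in the bag model, below the threshold $2m_\Lambda=2231$~MeV. Lattice calculations find a bound $H$ at flavor-symmetric quark masses~\cite{Green,Detmold}, but the situation at the physical masses is unsettled.

The method of QCD sum rules~\cite{SVZ} was applied to this problem by Larin, Matveev, Ovchinnikov, and Pivovarov~\cite{Larin}. They examined six particular currents, found $m_H=2.0$--$2.4$~GeV with an error of about 20\%, and concluded that the sum rules favor the existence of $H$ but cannot locate it relative to the threshold. Later calculations, also with particular currents, gave 2.19~GeV~\cite{KOH}, 1.18~GeV~\cite{Azizi}, and, subject to a chosen truncation of the expansion, $1.85^{+0.19}_{-0.20}$~GeV~\cite{Tan}. In each case a pole was assumed at the outset.

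It is known that some diagrams for a multiquark current describe two ordinary hadrons. Kondo, Morimatsu, and Nishikawa~\cite{Kondo} removed such diagrams from the pentaquark sum rule, and Lucha, Melikhov, and Sazdjian~\cite{Lucha} argued that tetraquark poles are connected only with diagrams of order $\alpha_s^2$ and higher. For six quarks there remain the diagrams in which the baryons exchange quarks or a gluon. These are not small, and they do not visibly split into two baryon diagrams.

In the present paper we show that they too are fixed by the baryon two-point functions. We obtain the relation for an arbitrary current, solve the problem of the most general scalar current raised in Ref.~\cite{Larin}, and express the mass given by the sum rule in terms of baryon masses.

We work with the Euclidean correlation function
\be
C_h(\tau)=\langle0|h(\tau,{\bf 0})\,h^+(0)|0\rangle,\qquad \tau>0 .
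\ee
For a scalar current it is related to the spectral density $\rho$ and the Borel transform $\Pi^B$ by
\be
\label{laplace}
C_h(\tau)=\frac1{16\pi^2}\int_0^\infty e^{-y\tau^2/4}\,y\,\Pi^B(y)\,dy,\qquad
\Pi^B(y)=\frac1y\int_0^\infty e^{-s/y}\rho(s)\,ds .
\ee
A linear relation between correlation functions thus holds also for their Borel transforms.

We first describe all the currents. A quark field has a color index and an index in the space $V=\mbox{flavor}\otimes\mbox{Dirac}$. A current of $n$ quarks without derivatives is an antisymmetric tensor $j$ in $n$ such pairs of indices. We normalize it so that the sum of all Wick contractions with the propagator $S=\langle\psi\psi^+\rangle$ is $\langle j|S^{\otimes n}|j\rangle$, with $\langle j|j\rangle=1$.

The color singlets of six quarks form the five-dimensional representation $W'=[222]$ of the permutation group ${\cal S}_6$. By antisymmetry, the remaining indices must belong to $W=[33]=W'\otimes{\rm sign}$. The corresponding part of $V^{\otimes6}$ is $U\otimes W$, where $U$ is an irreducible representation of $GL(V)$ (Schur--Weyl duality). Consequently every colorless current has the form
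\be
\label{current}
j=h\otimes\Omega,\qquad h\in U,\qquad
\Omega=\frac1{\sqrt5}\sum_{k=1}^5w_k\otimes w'_k ,
\ee
where $w_k$ and $w'_k$ are corresponding real orthonormal bases of $W$ and $W'$. This includes three-diquark and hidden-color currents. We shall use three standard properties of $W$: the trace of a transposition $(ij)$ equals 1, and
\be
\label{branch}
W|_{{\cal S}_2\times{\cal S}_4}=[2]\otimes[31]+[11]\otimes[22],\qquad
W|_{{\cal S}_3\times{\cal S}_3}=[3]\otimes[3]+[21]\otimes[21].
\ee

We now specify the approximation. We retain those terms of the operator expansion in which at most one pair of quark lines is joined, and by a single gluon. The vacuum average of $n$ lines running from $0$ to $(\tau,{\bf 0})$ is then
\be
\label{lines}
\Gamma_n=S^{\otimes n}+\sum_{i<j}t_i^at_j^a\,X_{ij},\qquad
X_{ij}=K_{ij}\prod_{l\ne i,j}S_l .
\ee
Here $t^a$ are the color generators, $S$ is a matrix in $V$, and $K$ is a matrix in $V\otimes V$ which is symmetric under interchange of the two lines. Both conserve the flavor of each line. This division into one-line and two-line blocks was used for radiative corrections by Groote, K\"orner, and Pivovarov~\cite{GKP}. We shall not need the explicit form of the blocks.

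The matrix $S$ contains everything that belongs to a single line, including the quark mass, self-energy corrections, and the quark condensate with its dependence on distance. With the usual factorization of multiquark condensates, the first term of (\ref{lines}) contains all powers of $\langle\bar qq\rangle$ and $m_s$, and hence the entire expansions of Refs.~\cite{Larin,KOH}. The second term completes the $O(\alpha_s)$ corrections to these contributions. It also completes the lowest-order contributions of $\langle\alpha_sG^2\rangle$ and $\langle\bar qg\sigma Gq\rangle$, multiplied by any power of the quark condensate. The one-loop counterterms have the form (\ref{lines}) as well. We subtract them with the Dirac indices left open, as in Ref.~\cite{KM}, so that $S$ and $K$ are finite four-dimensional matrices, the same for all currents.

In a baryon $t^a_it^a_j=-2/3$, and the baryon correlation function with open indices is
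\be
\label{baryon}
G=S^{\otimes3}-\tfrac23\,(K_{12}S_3+K_{13}S_2+K_{23}S_1).
\ee
On symmetric tensors of $V^{\otimes3}$ this is the matrix of correlation functions of all baryon currents without derivatives. On tensors of mixed symmetry it represents the same diagrams for distinguishable quarks. Let $w_{[3]}$ and $w_{[21]}$ be unit vectors in the two components of the second decomposition (\ref{branch}). We define the loops of two noninteracting baryons
\be
\label{loops}
L_\lambda=\langle h\otimes w_\lambda|\,G\otimes G\,|h\otimes w_\lambda\rangle,
\qquad\lambda=[3],\ [21].
\ee

Our results are the following. {\it For every current (\ref{current}), any number of flavors, and any quark masses,}
\be
\label{I}
C_h=L_{[3]}\qquad\mbox{\it if }K=0,
\ee
{\it and, through first order in $K$,}
\be
\label{II}
C_h=2L_{[3]}-L_{[21]} .
\ee
{\it For a flavor-singlet current whose Dirac indices have the symmetry $[33]$, through first order in $K$ and in the breaking of flavor symmetry,}
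\be
\label{III}
C_h=\tfrac54L_8-\tfrac14L_{10},
\ee
{\it where $L_8$ and $L_{10}$ are the loops of two octet and two decuplet baryons defined below.} The last class contains the nonrelativistic current, which has the spin and flavor structure of Jaffe's state.

To prove (\ref{I}) and (\ref{II}), we note that all the vectors involved lie in $U\otimes W$, so that each operator in $V^{\otimes6}$ may be replaced by its projection onto this subspace. The operator $S^{\otimes6}$ commutes with ${\cal S}_6$ and acts only on $U$. We denote its mean value in $h$ by $C^{(0)}$. The operator $X_{12}$ commutes with ${\cal S}_2\times{\cal S}_4$. By (\ref{branch}), $W$ consists of two inequivalent representations of this subgroup, which are distinguished by the eigenvalue of $(12)$. Schur's lemma and conjugation by permutations then give
\be
\label{schur}
X_{ij}\ \to\ \hat k_0\otimes1+\hat k_1\otimes(ij),
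\ee
with the same operators $\hat k_0,\hat k_1$ in $U$ for all pairs. We denote their mean values in $h$ by $k_0,k_1$.

The color factor is $t^a_it^a_j=\frac12P^c_{ij}-\frac16$, where $P^c_{ij}$ interchanges the colors. On an antisymmetric tensor $P^c_{ij}=-(ij)$, with $(ij)$ acting in $W$, and $\langle\Omega|(ij)|\Omega\rangle=1/5$. Each of the 15 pairs therefore contributes $-\frac12(k_0/5+k_1)-\frac16(k_0+k_1/5)$ to $\langle j|\Gamma_6|j\rangle$, and
\be
\label{six}
C_h=C^{(0)}-4k_0-8k_1 .
\ee
In $G\otimes G$ only the six pairs inside the two baryons occur, each with the factor $-2/3$. The sum of the three transpositions of ${\cal S}_3$ equals 3 in the representation $[3]$ and 0 in $[21]$. Hence, through first order in $K$,
\be
\label{two}
L_{[3]}=C^{(0)}-4k_0-4k_1,\qquad L_{[21]}=C^{(0)}-4k_0 .
\ee
Comparison of (\ref{six}) and (\ref{two}) proves (\ref{I}) and (\ref{II}).

Equation (\ref{I}) has a simple meaning in terms of diagrams. Let the current be written as a product of two baryon currents with the coefficient tensor $h\otimes w_{[3]}$. Antisymmetrization over the ten divisions of six quarks into two triples multiplies the direct diagrams by $10\cdot\frac15=2$, where $\frac15$ is the weight of the singlet$\otimes$singlet color state in $\Omega$. The exchange diagrams are thus equal to the direct ones at every distance. The numbers $\frac15$ and 2 are familiar from six-quark models~\cite{MS,OY}.

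We turn to (\ref{III}) and first assume exact flavor symmetry. Then $S$ and $K$ act only on the Dirac indices, and $G$ is the correlation function of the physical current $\eps_{abc}u^a_\alpha d^b_\beta s^c_\gamma$. Its symmetric part describes the decuplet, and its part of mixed symmetry describes the octet. We define $L_{10}$ and $L_8$ as the loops $L_{[3]}$ and $L_{[21]}$ with $V$ replaced by the Dirac space alone. If the Dirac indices of the current have the symmetry $[33]$, Eqs.~(\ref{schur}) and (\ref{two}) hold for this smaller space, with $(ij)$ now the interchange $P^D_{ij}$ of Dirac indices.

In an antisymmetric state the density matrix of each kind of index commutes with ${\cal S}_6$. The mean value of a transposition is therefore its character divided by the dimension of the representation. This gives $\langle P^c\rangle=-1/5$ and $\langle P^D\rangle=1/5$. For the interchange of flavors it gives $f=\langle P^f\rangle=-1/5$, $1/3$, and $1$ in the multiplets ${\bf 1}$, ${\bf 27}$, and ${\bf 28}$. Since $P^cP^D=-P^f$, each pair contributes $\frac12(-k_0/5-fk_1)-\frac16(k_0+k_1/5)$. Thus
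\be
\label{beta}
C_h=C^{(0)}-4k_0-\frac{15f+1}2\,k_1=(1-\beta)L_8+\beta L_{10},
\qquad \beta=\frac{15f+1}8 .
\ee
For the three multiplets $\beta=-1/4$, $3/4$, and $2$. The first value gives (\ref{III}).

To first order, the breaking due to $m_s$ and to the difference between the strange and nonstrange condensates is linear in the flavor matrix ${\rm diag}(0,0,1)$. The traceless part of this matrix has zero mean value for a flavor-singlet current. It also cancels in $\bar G$, the average of the physical $uds$ correlation function over the permutations of its three lines. In both cases the only effect is to replace $S$ and $K$ by their flavor averages. Therefore (\ref{III}) remains valid when the loops are formed from $\bar G$, which completes the proof. For the same reason, for any flavor-singlet current both loops in (\ref{II}) may be formed from $\bar G$ times the unit matrix in flavor.

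Equation (\ref{beta}) can be checked against a published calculation. For a scalar made of six right-handed quarks the loops contain only right-handed baryon currents of spin $1/2$ and $3/2$. Their one-loop anomalous dimensions are $-4$ and $+4$ in units of $\alpha_s/4\pi$~\cite{KM}. The logarithms in (\ref{beta}) then give $16\beta-8$ for the six-quark current, i.e., $-12$, $4$, and $24$. The last two numbers are those listed in Table~I of Ref.~\cite{BW} for the neutron--antineutron operators $Q_1$ and $Q_4$, which belong to ${\bf 27}$ and ${\bf 28}$.

We now pass to the hadronic side of the sum rule. Let $\sigma(p)$ be the nonnegative spectral matrix of the physical baryon correlation function. If this function is used in $L_{[3]}$, the spectral density of the loop is, up to a positive constant,
\be
\label{conv}
\rho_{[3]}(q)=\int d^4p\,\langle h\otimes w_{[3]}|\,
\sigma(p)\otimes\sigma(q-p)\,|h\otimes w_{[3]}\rangle .
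\ee
It is nonnegative because $\sigma\otimes\sigma$ is. It contains no $\delta$ function of $s=q^2$, because it is a superposition of two-particle phase spaces. The possible divisions of $uuddss$ into two triples have the thresholds $\Lambda\Lambda$, $N\Xi$, and $\Sigma\Sigma$, so it vanishes for $s<4m_\Lambda^2$. Nevertheless, by (\ref{I}), its operator expansion reproduces every term of the six-quark expansion with $K=0$, to all orders in $m_s$ and the quark condensates.

This agreement is not confined to $\tau\to0$. If at some distance the calculated baryon matrix lies between $1-\epsilon$ and $1+\epsilon$ times the physical one, the same is true of their tensor squares with the factors $(1\mp\epsilon)^2$. Thus the expansions of Refs.~\cite{Larin,KOH} are those of a system with no dihyperon, to the accuracy with which the baryon sum rules hold. A pole fitted to them cannot be distinguished from the lower part of the continuum (\ref{conv}).

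When $K$ is included, the density for a flavor-singlet current becomes $2\rho_{[3]}-\rho_{[21]}$, or $\frac54\rho_8-\frac14\rho_{10}$ in the case (\ref{III}). Since the spectrum of $\bar G$ begins at $m_\Lambda$, this density again has no pole and vanishes below $4m_\Lambda^2$. Its positivity is no longer automatic. In the case (\ref{III}) it requires $\rho_{10}\le5\rho_8$. The two loops coincide at $K=0$, but we have not proved this inequality for the physical densities at all $s$.

We next consider how the sum rule depends on the choice of the current. For a flavor singlet the flavor indices, like the color indices, belong to $[222]$. The possible symmetries of the Dirac indices are therefore the terms of the inner product
\be
[33]\otimes[222]=[33]+[411]+[2211]+[1^6],
\ee
and the last is excluded for an index with four values. In a Lorentz scalar the left- and right-handed indices must have the diagrams $([33],\emptyset)$ or $([22],[11])$, or the reverse. The outer product of $[22]$ and $[11]$ is $[33]+[321]+[2211]$. Hence $[33]$ contains four scalars, $[2211]$ two, and $[411]$ none. Parity interchanges them in pairs, so that there are {\it exactly three independent scalar currents with the quantum numbers of $H$}.

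For $K=0$ and flavor-averaged lines, $S=A+B\gamma_4$ equals $A+B$ on the upper components of the quark field and $A-B$ on the lower ones. In a current of positive parity the number of lower components is even. The matrix $\gamma_5$ interchanges the upper and lower components, and it leaves a scalar current unchanged because it belongs to the Euclidean rotation group $SU(2)\times SU(2)$. The terms with $6,4,2,0$ upper components therefore have weights $p/2$, $(1-p)/2$, $(1-p)/2$, $p/2$ for some $p$, and
\begin{align}
C_h&=\frac p2\left[(A+B)^6+(A-B)^6\right]+(1-p)(A^2-B^2)^2(A^2+B^2)\nonumber\\
&=A^6+B^6+c\,A^2B^2(A^2+B^2),\qquad c=16p-1 .
\label{family}
\end{align}
The whole dependence on the current is contained in one number. In the symmetric limit this derivation applies to any flavor multiplet, which accounts for the similarity of the $H$ and dinucleon sum rules noticed in Ref.~\cite{KOH}.

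To find the range of $p$, let $h_0$ be the nonrelativistic current, i.e., the flavor singlet made only of upper components. It is unique, since $[33]$ is the only allowed diagram with two rows and is one-dimensional for two-component spinors. We have $p=2|\langle h_0|h\rangle|^2$. The maximum is twice the squared norm of the projection of $h_0$ onto scalars, and this projection is the average over rotations. The diagonal matrix element in $h_0$ of a rotation $(u,v)$ is the cube of the determinant of its upper block $(u+v)/2$. This determinant is $(2+\chi)/4$, where $\chi={\rm tr}\,u^{-1}v$ has the group averages $\langle\chi\rangle=\langle\chi^3\rangle=0$ and $\langle\chi^2\rangle=1$. Therefore
\be
0\le p\le2\left\langle\left(\frac{2+\chi}4\right)^3\right\rangle=\frac7{16},
\qquad -1\le c\le6 .
\ee
The lower limit is attained by the current with the symmetry $[2211]$, and the upper one by the projection of $h_0$.

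To compare with Ref.~\cite{Larin} we put $\langle\bar ss\rangle=\langle\bar qq\rangle$ and $a=16\pi^2|\langle\bar qq\rangle|$. The standard propagator, to first order in the averaged mass $m=m_s/3$, has
\[
A=\frac{1-m\tau r/4}{2\pi^2\tau^3},\qquad
B=\frac{r+m\tau/2}{2\pi^2\tau^3},\qquad r=\frac{a\tau^3}{96},
\]
so that
\[
(2\pi^2\tau^3)^6C_h=1+c(r^2+r^4)+r^6
+m\tau\left[\left(c-\tfrac32\right)r+cr^3+\left(3-\tfrac c2\right)r^5\right].
\]
By (\ref{laplace}), the power $\tau^{2k-18}$ corresponds to $y^7(4/y)^k\,8!/(8-k)!$ for $k\le8$, apart from a common factor, while the constant term $k=9$ drops out. The Borel transform for the most general scalar current is thus proportional to
\be
\label{borel}
y^7+\frac{7c}3a^2y^4+\frac{35c}{36}a^4y
+m_s\left[\frac{14(2c-3)}9\,ay^5+\frac{70c}{27}\,a^3y^2
+\frac{35(6-c)}{648}\,\frac{a^5}y\right].
\ee
With $c=-1$, $121/23$, and $1081/215$, and the overall factors $2/35$, $23/35$, and $43/63$, this reproduces all eighteen coefficients of the functions $\Pi_1$, $\Pi_5$, and $\Pi_6$ of Ref.~\cite{Larin}. Six of them fix $c$ and the normalizations, and the other twelve are checks. The currents which could not be fitted in that paper have $p=0$, and those which could have $p=9/23$ and $81/215$. The preference found there for a nonrelativistic limit thus takes a quantitative form: the leading condensate term is positive precisely when $p>1/16$.

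We now obtain the mass, using the current $h_0$ itself. Let $C_\Lambda$, $C_\Sigma$, and $C_{\Sigma^*}$ be the correlation functions of the normalized $uds$ currents made of upper components. By invariance under spatial rotations, $\bar G$ reduces on these components to $(C_\Lambda+C_\Sigma)/2$ for spin $1/2$ and to $C_{\Sigma^*}$ for spin $3/2$. The loops $L_8$ and $L_{10}$ are the squares of these functions. The three baryon functions coincide at $K=0$, so that to the accuracy of (\ref{III}) we can write
\be
\label{product}
C_{h_0}=(C_\Lambda C_\Sigma)^{5/4}\,C_{\Sigma^*}^{-1/2}.
\ee
For the effective energies $E(\tau)=-d\ln C/d\tau$ this gives
\be
\label{energies}
E_H(\tau)=\tfrac54\left[E_\Lambda(\tau)+E_\Sigma(\tau)\right]-\tfrac12E_{\Sigma^*}(\tau).
\ee
The values of the condensates and of $\alpha_s$ have disappeared from this relation.

Up to this point we have dealt with identities of the operator expansion. The numerical estimate requires a further assumption, namely that there are distances at which (\ref{energies}) applies and the baryon functions are dominated by their ground states. A particle of mass $M$ contributes $\tau^{-3/2}e^{-M\tau}$, with a relative correction of order $1/M\tau$ which we neglect, so that $E=M+3/(2\tau)$. If $C_{h_0}$ is also represented by a pole, the mass of this pole is $E_H-3/(2\tau)$, i.e.,
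\be
\label{mass}
m_H(\tau)=M_0+\frac3{2\tau},\qquad
M_0=\tfrac54(m_\Lambda+m_\Sigma)-\tfrac12m_{\Sigma^*}=2.19~{\rm GeV},
\ee
where we have used the masses 1116, 1193, and 1385~MeV.

The quantity $M_0$ is the familiar color-magnetic estimate of the quark model, which here follows from the operator expansion. It is close to Jaffe's 2.15~GeV, and its analog for a massless strange quark, $(5m_N-m_\Delta)/2=1.73$~GeV, is close to his 1.76~GeV. It lies below the threshold by $\delta\approx0.04$~GeV. However, the second term of (\ref{mass}), which is the kinetic energy of relative motion of two baryons, is at least 0.3~GeV for $\tau\le1$~fm. The function $m_H(\tau)$ has no plateau, is about 2.5~GeV or more at such distances, and would reach the threshold only at $\tau\approx8$~fm. Indeed, in this approximation (\ref{product}) is proportional to
\be
\tau^{-3}e^{-M_0\tau}=\frac12\int_{M_0}^\infty(E-M_0)^2e^{-E\tau}dE ,
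\ee
which describes a continuum. The share of the integral that comes from $E<2m_\Lambda$ is less than $(\delta\tau)^3/6$, or about $10^{-3}$ at 1~fm. It is absent altogether in the form (\ref{III}), which differs from (\ref{product}) only by neglected terms.

We emphasize that we have not proved that $H$ is unbound in QCD, and there is no conflict with Refs.~\cite{Green,Detmold}. Equation (\ref{lines}) omits the terms with two or more gluon links between quark lines. These occur in the $\alpha_s^2$ correction, in $\langle G^3\rangle$, and in products such as $\langle\bar qg\sigma Gq\rangle^2$. The expansions of Refs.~\cite{Azizi,Tan} extend to dimensions at which such products appear, and our proof does not cover that part of them.

Equation (\ref{lines}) also omits the color-independent correlation of two lines, which arises from instantons and other violations of factorization. Its effect is easily found from (\ref{schur}). It adds $15k_0'+3k_1'$ to $C_h$, $6k_0'$ to $L_8$, and $6k_0'+6k_1'$ to $L_{10}$, where the primes refer to the new kernel. Equation (\ref{III}) therefore acquires the single extra term $9(k_0'+k_1'/2)$, which for $h_0$ involves only the spin average of this kernel. A sum rule that is to detect binding must control contributions of these kinds.

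We conclude that the QCD sum rule for the dihyperon, with any current without derivatives and with at most one gluon between the quark lines, is determined by three-quark correlation functions according to Eqs.~(\ref{I})--(\ref{III}). It contains the color-magnetic attraction on which Jaffe's prediction rests, but it is reproduced by two-baryon continua without a pole, and the mass estimate (\ref{mass}) lies above the $\Lambda\Lambda$ threshold. Masses below the threshold that are fitted to these terms of the expansion are not evidence for a stable $H$.

\begin{thebibliography}{99}
\bibitem{Jaffe} R.~L.~Jaffe, Phys. Rev. Lett. {\bf 38}, 195, 617(E) (1977).
\bibitem{Green} J.~R.~Green, A.~D.~Hanlon, P.~M.~Junnarkar, and H.~Wittig, arXiv:2103.01054.
\bibitem{Detmold} W.~Detmold {\it et al.}, arXiv:2612.06247.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Nucl. Phys. B {\bf 147}, 385, 448 (1979).
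\bibitem{Larin} S.~A.~Larin, V.~A.~Matveev, A.~A.~Ovchinnikov, and A.~A.~Pivovarov, Yad. Fiz. {\bf 44}, 1066 (1986); arXiv:hep-ph/0405035.
\bibitem{KOH} N.~Kodama, M.~Oka, and T.~Hatsuda, arXiv:hep-ph/9404221.
\bibitem{Azizi} K.~Azizi, S.~S.~Agaev, and H.~Sundu, arXiv:1904.09913.
\bibitem{Tan} W.-H.~Tan and H.-X.~Chen, arXiv:2610.25925.
\bibitem{Kondo} Y.~Kondo, O.~Morimatsu, and T.~Nishikawa, arXiv:hep-ph/0404285.
\bibitem{Lucha} W.~Lucha, D.~Melikhov, and H.~Sazdjian, arXiv:1901.03881; arXiv:1909.06324.
\bibitem{GKP} S.~Groote, J.~G.~K\"orner, and A.~A.~Pivovarov, arXiv:1107.0615.
\bibitem{KM} S.~Kr\"ankl and A.~Manashov, arXiv:1107.3718.
\bibitem{MS} V.~A.~Matveev and P.~Sorba, preprint FERMILAB-Pub-77/56-THY (1977).
\bibitem{OY} M.~Oka and K.~Yazaki, Phys. Lett. B {\bf 90}, 41 (1980).
\bibitem{BW} M.~I.~Buchoff and M.~Wagman, arXiv:1506.00647.
\end{thebibliography}
\end{document}
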